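\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\mn{\bigskip\noindent}
\def\ZZ{{\bf Z}}
\def\LL{{\cal L}}
\def\la{\lambda}
\def\ee{\epsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{A short proof of survival in a spatial model for immune response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a model of Schinazi and Schweinsberg in which pathogens spread and mutate on $\ZZ^d$ while the immune system removes one randomly chosen type at a time. They proved that the pathogens can survive whatever the (positive) birth rate and mutation probability. We replace their long pathwise argument in dimension one by a drift computation for one explicit function of the configuration.
\end{abstract}

\section{Introduction and results}

Schinazi and Schweinsberg (2008) introduced several stochastic models in order to decide whether mutation alone can protect a pathogen from the immune system. As they point out, their results all have short proofs with one exception, the survival theorem for their Model S1, which takes up about half of their paper. We give a short and self-contained proof of that theorem.

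\subsection{The spatial model}

In Model S1, each site of $\ZZ^d$ holds at most one pathogen, and each pathogen has a type. Initially only the origin is occupied. There are two parameters, $\la$ and $r$, and two kinds of transitions.

\mn {\bf Births}: A pathogen places an offspring on each empty nearest neighbor at rate $\la$. With probability $r$ the offspring is a mutant, whose type has never been seen before. Otherwise it inherits the type of its parent.

\mn {\bf Deaths}: At each point of a Poisson process of rate $1$, one of the types present is selected uniformly, and every pathogen of that type is removed.

\bigskip
The pathogens are said to survive if the set of occupied sites never becomes empty. The following is Theorem 2 of Schinazi and Schweinsberg (2008).

\begin{Theo}
Let $d \geq 1$, $\la > 0$ and $0 < r \leq 1$. In Model S1 on $\ZZ^d$, the pathogens survive with positive probability.
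\label{main}
\end{Theo}

The proof also shows that, almost surely on the event of survival, the number of types grows at least linearly in time. Section 2 contains a drift criterion for survival, and in Section 3 we verify it.

\subsection{Discussion}

The difficulty lies in $d = 1$, where a large population may have only two empty neighbors. New types then appear at rate $2 \la r$, which can be far below the rate at which types are removed. Schinazi and Schweinsberg handle this by following the process over all time. In seven lemmas they estimate the probabilities of six events, which control, among other things, the size of the largest type, the number of deaths at the two ends, and the lifetime of every hole. We know of no other earlier proof. The later papers of Liggett, Schinazi and Schweinsberg (2008), Grejo et al.\ (2024) and Lopes and Rold\'an-Correa (2025) concern different killing rules.

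Our proof looks at one transition at a time. The drift inequality holds in every configuration with enough types, however long its types and holes may be, so none of these estimates is needed.

Several ingredients come from earlier work. The argument for $d \geq 2$ is essentially that of Schinazi and Schweinsberg. So are the picture of a population which advances at its ends while its holes refill, and the observation, used in their Lemma 7, that a mutant blocks the growth of its parent's type. Lemma \ref{criterion} below is a standard exponential supermartingale argument. Liggett, Schinazi and Schweinsberg (2008, Section 5), following Pemantle (1992), apply a version of it on trees to a linear combination of the number of types and the number of components. What is new here is the function (\ref{Fdef}) and the computation of its drift.

\section{Analysis of the jump chain}

We identify a type with the set of sites it occupies. A configuration is then a finite subset of $\ZZ^d$ partitioned into types, and we consider only configurations that the process can reach. The process is a Markov chain on this countable set. It does not explode, since the births are dominated by those of a Yule process with rate $2d\la$.

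Call an ordered pair $(x,y)$ of neighboring sites a {\it birth pair} if $x$ is occupied and $y$ is empty. Let $B$ be the number of birth pairs and $K$ the number of types. In a nonempty configuration $B \geq 2$, and the total jump rate is $1 + \la B \leq (1 + \la) B$. Writing $q(\eta, \eta')$ for the transition rates, we define the drift of a function $F$ of the configuration by
$$\LL F(\eta) = \sum_{\eta'} q(\eta, \eta') \big( F(\eta') - F(\eta) \big).$$

\begin{Lemma}
Suppose there are a function $F$ and positive constants $c$, $C$ and $K_0$ such that
\begin{enumerate}
\item[(i)] $cK \leq F \leq CK$;
\item[(ii)] no transition changes $F$ by more than $C$ in absolute value;
\item[(iii)] $\LL F \geq cB$ whenever $K \geq K_0$.
\end{enumerate}
Then the pathogens survive with positive probability.
\label{criterion}
\end{Lemma}

\begin{proof}
Let $\eta_n$ be the configuration after $n$ transitions, and let $\tau = \inf\{n \geq 0: K(\eta_n) < K_0\}$. Put $a = c/(1 + \la)$ and $\theta = a/(2C^2)$. Since $a \leq C$, we have $\theta C \leq 1$. On $\{\tau > n\}$, the increment $\Delta = F(\eta_{n+1}) - F(\eta_n)$ has conditional mean $\LL F/(1 + \la B) \geq a$. Because $e^{-u} \leq 1 - u + u^2$ for $|u| \leq 1$, on this event
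\begin{equation}
E[e^{-\theta \Delta} \mid \eta_0, \dots, \eta_n] \leq 1 - \theta a + \theta^2 C^2 = 1 - \theta a/2.
\label{super}
\end{equation}
Thus $e^{-\theta F(\eta_{n \wedge \tau})}$ is a positive supermartingale, and by (i) it is at least $e^{-\theta C K_0}$ on $\{\tau \leq n\}$. If $\eta_0$ has at least $k$ types, it follows that
$$P(\tau < \infty) \leq e^{\theta (C K_0 - ck)}.$$
Fix an integer $k$ for which the right-hand side is at most $1/2$. From any nonempty configuration, the next transition is the birth of a mutant with probability $\la r B/(1 + \la B) \geq \la r/(1 + \la)$. By the Markov property, applied after $k$ consecutive such births, the survival probability is at least $\frac{1}{2} (\la r/(1 + \la))^k > 0$.
\end{proof}

\noindent {\bf Remark.} Although it is not needed for Theorem \ref{main}, linear growth also follows from (\ref{super}). Indeed, $\exp(\theta a n/2 - \theta F(\eta_n))$, stopped at $\tau$, is a positive supermartingale and so is almost surely bounded. Hence $\liminf_n K(\eta_n)/n \geq a/(2C)$ on $\{\tau = \infty\}$. Deaths alone produce transitions at rate $1$, so on this event the number $K_t$ of types at time $t$ satisfies $\liminf_{t} K_t/t \geq a/(2C)$. By the end of the proof above, the probability of this last inequality is bounded away from zero over all nonempty initial configurations. By L\'evy's zero-one law, it holds almost surely on the event of survival.

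\section{Analysis of the spatial model}

It remains to find a function $F$ as in Lemma \ref{criterion}. In two or more dimensions, the number of types will do.

\begin{proof}[Proof of Theorem \ref{main} for $d \geq 2$]
Every line parallel to a coordinate axis that meets the occupied set contains a birth pair, so there are at most $B$ such lines in each direction. A site is determined by the lines through it in the first two directions. Hence at most $B^2$ sites are occupied, and $B \geq \sqrt{K}$. Therefore $\LL K = \la r B - 1 \geq \la r B/2$ whenever $K \geq 4/(\la r)^2$, and Lemma \ref{criterion} applies with $F = K$, $C = 1$ and $c = \min\{1, \la r/2\}$.
\end{proof}

From now on $d = 1$. Every type is an interval, because it starts from one site, grows onto adjacent sites, and is removed all at once. A {\it hole} is a nonempty interval of empty sites with an occupied site immediately on each side. Let
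$$\ee = \frac{\la r}{2}, \qquad M = \bigg\lceil \frac{4}{r \ee} \bigg\rceil.$$
The {\it weight} of an interval $I$ is $w(I) = \min\{|I|, M\}$, and a type is {\it large} if it has at least $M$ sites. We use three more functions of the configuration:
\begin{itemize}
\item $U$ is the total weight of the types.
\item $V$ is the total weight of the holes.
\item $G$ is the number of {\it blocked pairs}, meaning ordered pairs $(x,y)$ of neighboring sites such that $x$ belongs to a large type and $y$ belongs to a different type.
\end{itemize}
Define
\begin{equation}
F = \la K + U + \frac{G}{r} + (1 + \ee) V.
\label{Fdef}
\end{equation}

\begin{Prop}
In every nonempty configuration,
$$\LL F \geq \la + \bigg( \la \ee - \frac{3 (1 + \ee) M}{K} \bigg) B.$$
\label{drift}
\end{Prop}

Here is the reason for the form of $F$. Without the truncation at $M$, the sum $U + V$ would be the length of the interval spanned by the population, which gains $2 \la$ per unit time from births at its ends. The truncation limits the loss when an outermost type is killed, but it also means that a large type earns nothing by growing. The term $G/r$ makes up for this on average. What $G/r$ loses at deaths is covered by $\ee V$, and what $\ee V$ loses at births is covered by $\la K$. Finally, $\la K$ loses $\la$ per unit time, which is only half of the gain at the ends.

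We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{main} for $d = 1$]
We check the hypotheses of Lemma \ref{criterion} with
$$c = \min\{\la, \la \ee/2\}, \qquad C = \la + M + \frac{5}{r} + 2(1 + \ee) M, \qquad K_0 = \frac{6 (1 + \ee) M}{\la \ee}.$$
There are at most $K$ holes, so $U \leq MK$, $V \leq MK$ and $G \leq 2K$. Together with $F \geq \la K$, this gives (i).

A transition changes $K$ by at most $1$ and $U$ by at most $M$. It replaces at most two holes by at most one, so it changes $V$ by at most $2M$. A death removes at most four blocked pairs. A birth creates at most five: four containing the newly occupied site, and one at the far end of the parent's type if that type has just become large. This gives (ii). Condition (iii) is immediate from Proposition \ref{drift}.
\end{proof}

Proposition \ref{drift} is obtained by adding the bounds in the next two lemmas, both of which refer to an arbitrary nonempty configuration.

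\begin{Lemma}
Births contribute at least $2 \la + \la \ee B$ to $\LL F$.
\label{births}
\end{Lemma}

\begin{proof}
Fix a birth pair $(x,y)$, and suppose that the pathogen at $x$ gives birth on $y$. We average over whether or not the offspring is a mutant. None of $K$, $U$ and $G$ can decrease, and the mean increase of $\la K$ is $\la r = 2 \ee$.

If the type of $x$ is not large, then $U$ increases by $1$, whether the offspring joins that type or starts a new one. If the type of $x$ is large, then with probability $r$ the offspring is a mutant and $(x,y)$ becomes a blocked pair. In both cases the mean increase of $U + G/r$ is at least $1$.

For the two outermost birth pairs, $V$ does not change. For each of the other $B - 2$, the site $y$ is an endpoint of a hole. That hole loses one site, so $V$ decreases by at most $1$. As each birth pair is used at rate $\la$, the total contribution is at least
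$$\la \big[ (1 + 2 \ee) B - (1 + \ee)(B - 2) \big] \geq 2 \la + \la \ee B. \qedhere$$
\end{proof}

\begin{Lemma}
Deaths contribute at least $-\la - 3 (1 + \ee) M B/K$ to $\LL F$.
\label{deaths}
\end{Lemma}

\begin{proof}
Let $\Delta_I$ denote the change in a function when the type $I$ is removed. Each of the $K$ types is removed at rate $1/K$, so the contribution of deaths is $K^{-1} \sum_I \Delta_I F$.

A death creates no blocked pair, and each blocked pair is destroyed by exactly two of the $K$ possible deaths. Therefore
$$\sum_I \Delta_I K = -K, \qquad \sum_I \Delta_I U = -U, \qquad \sum_I \Delta_I G = -2G.$$
There are at most $U/M$ large types, so $G \leq 2U/M$. By the choice of $M$, this gives $2G/r \leq \ee U$.

If both sites adjacent to $I$ are occupied, then removing $I$ turns it into a hole and leaves the other holes as they were, so $\Delta_I V = w(I)$. Every other type contains the first site of a birth pair, so there are at most $B$ other types. Removing one of them leaves intact every hole not adjacent to it, that is, all but at most two holes. For such a type, $\Delta_I V \geq -2M \geq w(I) - 3M$. Hence $\sum_I \Delta_I V \geq U - 3MB$.

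Combining these bounds,
$$\sum_I \Delta_I F \geq -\la K - U - \ee U + (1 + \ee)(U - 3MB) = -\la K - 3 (1 + \ee) M B,$$
and it only remains to divide by $K$.
\end{proof}

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn C. Grejo, F. Lopes, F. Machado, and A. Rold\'an-Correa (2024). A stochastic model for immune response with mutations and evolution: the non-spatial setting. arXiv:2404.17950.

\mn T. M. Liggett, R. B. Schinazi, and J. Schweinsberg (2008). A contact process with mutations on a tree. {\it Stochastic Process. Appl.} {\bf 118}, 319--332. arXiv:math/0612564.

\mn F. Lopes and A. Rold\'an-Correa (2025). A contact process with stronger mutations on trees. arXiv:2509.08112.

\mn R. Pemantle (1992). The contact process on trees. {\it Ann. Probab.} {\bf 20}, 2089--2116.

\mn R. B. Schinazi and J. Schweinsberg (2008). Spatial and non-spatial stochastic models for immune response. {\it Markov Process. Related Fields} {\bf 14}, 255--276. Results are numbered as in arXiv:math/0512009.

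\end{document}
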